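# Periodic solutions of Boolean convolution systems and the structure of joint co-tiles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tan and Zhang proved that $d-1$ independent tiles in $\mathbb Z^d$ with a joint co-tile have a periodic joint co-tile. We strengthen this in two ways. First, solvability implies periodic solvability for every system of convolution equations in finitely many $\{0,1\}$-valued unknowns, with integer coefficients and periodic right-hand sides, whose symbol does not degenerate on a two-dimensional torsion coset. Second, under a condition weaker than independence, *every* joint co-tile is a finite disjoint union of sets with $d-1$ independent periods. Under the same condition, periodic joint co-tiles are dense, and the least period is polynomially bounded in the diameter. We also show that two values cannot be replaced by three, nor $d-1$ tiles by $d-2$.

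## 1. Introduction

Throughout, $d\ge2$, and *Boolean* means $\{0,1\}$-valued. A function or set is *$N$-periodic* if it is invariant under $N\mathbb Z^d$, and *periodic* if this holds for some $N\geq1$. It is *hyperplane-periodic* if it is invariant under a subgroup of rank $d-1$. A *piecewise hyperplane-periodic* set is a finite disjoint union of hyperplane-periodic sets.

A *joint co-tile* of finite sets $F_1,\dots,F_k\subset\mathbb Z^d$ is a set $A$ with $\mathbf 1_{F_j}*\mathbf 1_A=1$ for all $j$. The sets are *independent* if each contains $0$ and every choice of one nonzero vector from each is linearly independent.

### Previous results

* In $\mathbb Z^2$, Bhattacharya [B] proved that every tile has a periodic co-tile. Greenfeld and Tao [GT1] proved that every planar co-tile is piecewise hyperplane-periodic, with polynomial period bounds. They also proved that a planar equation $f*a=g$, with $g$ periodic, has a periodic Boolean solution if it has a Boolean solution [GT3].
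* Meyerovitch, Sanadhya and Solomon [MSS] treated $d-1$ independent tiles in $\mathbb Z^d$ with an additional property $(\star)$. Every joint co-tile is then piecewise hyperplane-periodic, and a periodic one exists if any exists.
* Tan and Zhang [TZ1, Theorem 1.2] removed $(\star)$ from the existence statement. More generally, they obtain a periodic joint co-tile from one whose indicator is a finite sum of bounded hyperplane-periodic functions [TZ1, Theorem 1.4]. A spectral version for one tile is [TZ2, Theorem 1.2].
* Tiles without periodic co-tiles exist in high dimension [GT2]. By recent preprints, they exist in $\mathbb Z^3$ [O], where tileability is also undecidable [DL].

The replacement argument of [TZ1] needs nonnegative coefficients and right-hand side $1$. That paper explicitly makes no claim about signed equations or multiple tilings, about the structure of every joint co-tile, or about quantitative period bounds. We obtain results on all three.

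### New results

Put $T^vu(x)=u(x-v)$ and $\Delta_v=T^v-I$. For a Laurent polynomial $f=\sum f_vz^v$, the operator $f(T)$ is convolution with $(f_v)$. For a finite set $F$, put $F(z)=\sum_{v\in F}z^v$.

A subgroup $V\le\mathbb Z^d$ is *saturated* if $\mathbb Z^d/V$ is torsion-free. Let $\mathbb T$ be the unit circle. A *torsion 2-coset* is a set
$$\{z\in\mathbb T^d: z^v=\chi(v)\text{ for all }v\in V\},$$
where $V$ is saturated of rank $d-2$ and $\chi$ is a character of $V$ of finite order.

**Definition.** A matrix $P$ of integer Laurent polynomials with $m$ columns is *nondegenerate* if every torsion 2-coset contains a point where $P(z)$ has rank $m$. Finite sets $F_1,\dots,F_k$ are *separating* if, for every saturated $V$ of rank $d-2$, some coset of $V$ meets some $F_j$ in exactly one point.

A family containing $d-1$ independent sets is separating, because those sets cannot all have a nonzero point in $V$. The converse fails: the single tile $\{0,e_1,e_2,e_3\}\subset\mathbb Z^3$ is separating.

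A column $(f_1,\dots,f_k)^{\mathsf T}$ with separating supports is nondegenerate. Indeed, on a torsion 2-coset each $f_j$ restricts to a two-variable Laurent polynomial with one coefficient for each coset of $V$. A coset meeting the support exactly once gives a nonzero coefficient.

**Theorem A.** *Let $P$ be nondegenerate and $g$ periodic. If $P(T)a=g$ has a solution $a:\mathbb Z^d\to\{0,1\}^m$, then it has a periodic solution $\mathbb Z^d\to\{0,1\}^m$.*

*The same conclusion holds for any matrix $P$ of integer Laurent polynomials, provided each component of the given solution is a finite sum of hyperplane-periodic real functions, bounded or not.*

This contains [TZ1, Theorems 1.2 and 1.4] and the planar theorem of [GT3] quoted above. Systems with several unknowns are not covered by those theorems even when $d=2$.

**Theorem B.** *Let $F_1,\dots,F_k\subset[-R,R]^d$, $R\ge1$, be a separating family of $n$-point sets, for example $d-1$ independent tiles. There are surjective linear forms $\ell_1,\dots,\ell_r:\mathbb Z^d\to\mathbb Z$ and a positive integer*
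$$Q\le C(d,k,n)\,R^{17d(kn^2)^{4(d-1)}}$$
*such that every joint co-tile $A$ has the following properties.*

1. *The intersection of $A$ with each coset of $Q\mathbb Z^d$ is invariant under one of the groups $Q\ker\ell_i$.*
2. *For every positive multiple $N$ of $Q$, some $N$-periodic joint co-tile agrees with $A$ on $\{x:|\ell_i(x)|<N/2\text{ for all }i\}$.*

Part 1 removes $(\star)$ from the structure theorem [MSS, Theorem 1.6]. Part 2 makes [TZ1, Theorem 1.2] quantitative and strengthens existence to density.

**Theorem C.**

1. *Theorem A fails, already for $d=2$, if $\{0,1\}$ is replaced by $\{0,1,2\}$.*
2. *Let $d\ge3$. Every finite $F\subset\mathbb Z^3$ containing $0$ extends effectively to an independent $(d-2)$-tuple in $\mathbb Z^d$ that has a (periodic) joint co-tile exactly when $F$ has a (periodic) co-tile. Hence, by [O] and [DL], periodic existence and decidability both fail for $d-2$ independent tiles.*

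Only this last sentence relies on the recent preprints.

**Corollary.** *In each case below, with periodic right-hand sides, a Boolean solution exists only if a periodic Boolean solution exists.*

1. *Systems $f_j*a=g_j$ on $\mathbb Z^d$ in which $d-1$ of the $f_j$ have independent supports. This includes multiple tilings of any level.*
2. *A single equation $f*a=g$ on $\mathbb Z^3$, if $f(z)$ is not divisible by $\Phi_N(z^v)$ for any cyclotomic polynomial $\Phi_N$ and primitive vector $v$.*
3. *A single equation $f*a=g$ on $\mathbb Z^2\times G$, with $G$ finite abelian, if $\sum_{v,\gamma} f(v,\gamma)\chi(\gamma)z^v$ is a nonzero polynomial for every character $\chi$ of $G$.*
4. *Every tiling equation $\mathbf 1_F*a=1$ on $\mathbb Z^2\times\mathbb Z/p$, with $p$ prime.*

*Proof.* Case 1 was explained above. In case 2, an integer polynomial vanishing on $\{z^v=\zeta\}$, with $\zeta$ of order $N$, is divisible by $\Phi_N(z^v)$. In case 3, regard $a$ as $\{0,1\}^G$-valued; the displayed polynomials are the eigenvalues of the resulting matrix.

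In case 4, a nonempty proper subset of $\mathbb Z/p$ has no vanishing character sum. So case 3 applies unless $F=F_0\times\mathbb Z/p$. Then a co-tile of $F$ projects bijectively onto a co-tile of $F_0$. Hence $F_0$ has a periodic co-tile $A_0$, and $A_0\times\{0\}$ is a periodic co-tile of $F$. ∎

Searching in parallel for a periodic solution and a finite obstruction decides Boolean solvability of nondegenerate systems. By Theorem B(2), the same search decides whether a finite pattern extends to a joint co-tile of a separating family.

**Sources of the method.** Lemma 1 adapts the dilation and Nullstellensatz arguments of [KS] and the zero-sum blocks used in [TZ2]. Polynomial phases and the second-moment argument come from [B, GT3, TZ1]. Rationalization by quantifier elimination comes from [GT3], slicing from [GT1], and $p$-adic Sudoku rules from [GT2].

There are two main new steps. In Section 4, an automaton lemma and integer rounding turn approximate one-dimensional replacements into exact solutions. In Section 5, a positivity argument shows that the exceptional pieces replaced in [TZ1] never occur for separating tiles.

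## 2. Decomposition along hyperplanes

Let $\mathcal H=(H_1,\dots,H_r)$, $r\ge1$, be distinct kernels of surjective linear forms $\ell_i:\mathbb Z^d\to\mathbb Z$. Fix $\eta_i$ with $\ell_i(\eta_i)=1$. Say that $u$ has *type* $(q,\mathcal H)$ if
$$\Delta_{qh_1}\cdots\Delta_{qh_r}u=0\qquad\text{for all }h_i\in H_i .$$
This persists if we replace $q$ by a multiple or enlarge $\mathcal H$. Every finite sum of hyperplane-periodic functions has a type. We will use the elementary fact
$$u\text{ bounded},\quad\Delta_h^2u=0\quad\Longrightarrow\quad\Delta_hu=0.\tag{1}$$

**Lemma 1.** *Let $(f_1,\dots,f_k)^{\mathsf T}$ be a nondegenerate column, let $N\geq 1$, and put $S=\bigcup_j(\operatorname{supp}f_j-\operatorname{supp}f_j)$. Let $\Lambda$ range over the subgroups generated by $d-1$ linearly independent vectors of $S$. Let $\mathcal H$ list their distinct saturations $\bar\Lambda$, or one coordinate hyperplane if there are none. Put*
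$$q_0=N\,(\max_j\|f_j\|_1)!,\qquad q=q_0\prod_\Lambda[\bar\Lambda:\Lambda].$$
*If $a$ is Boolean and every $f_j(T)a$ is $N$-periodic, then $a$ has type $(q,\mathcal H)$. Moreover, $f_j(T^{1+q_0s})a$ is $N$-periodic for all $s\ge0$.*

*Proof.* Fix $h\in\mathbb Z^d$ and put $w=\Delta_{Nh}a$, which takes values in $\{-1,0,1\}$. Let $J$ be the ideal of complex Laurent polynomials $f$ with $f(T)w=0$. It contains every $f_j$.

Suppose $f\in J$ has integer coefficients and $p>\|f\|_1$ is prime. Since $f(z^p)\equiv f(z)^p\pmod p$, the function $f(T^p)w$ is divisible by $p$. Its absolute value is less than $p$, so it vanishes. Iterating gives $f_j(z^{1+q_0s})\in J$ for all $s\ge0$. As $h$ was arbitrary, the last assertion follows.

Let $z\in(\mathbb C^\times)^d$ be a common zero of $J$. Partition each $\operatorname{supp}f_j$ into blocks according to the value of $z^{q_0v}$. By the Vandermonde determinant, the sum of $(f_j)_vz^v$ over each block is zero. Let $L$ be generated by all differences within blocks, so that $z^{q_0v}=1$ for $v\in L$.

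Suppose $\operatorname{rank}L\le d-2$. Extend the finite-order character $v\mapsto z^v$ of $L$ to a finite-order character of a saturated $V\supset L$ of rank $d-2$. All block sums, and hence all $f_j$, vanish on the corresponding torsion 2-coset. This contradicts nondegeneracy.

Thus $L$ contains some $\Lambda$, and for some $i$ we have $z^{qv}=1$ for all $v\in H_i$. So for any $h_i\in H_i$, the polynomial $\prod_i(z^{qh_i}-1)$ vanishes at all common zeros of $J$. By the Nullstellensatz, a power of it lies in $J$. Take $Nh=qh_1$ and remove repeated factors using (1). ∎

For a subgroup $L$ with a chosen basis $v_1,\dots,v_j$ and a bounded function $u$, let $\pi_Lu$ be the pointwise limit of
$$K^{-j}\sum_{0\le s_1,\dots,s_j<K}T^{s_1v_1+\dots+s_jv_j}u$$
along a fixed nonprincipal ultrafilter. Write $\pi_v$ when the basis is the single vector $v$, and put $\pi_0=I$. The operator $\pi_L$ is linear and positive, commutes with translations, and projects onto the $L$-invariant functions. If $u$ is $L'$-invariant, then $\pi_Lu$ is $(L+L')$-invariant.

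Given $\mathcal H$, fix a positive integer $D$ such that
$$D\in\ell_i(H_j\cap H_l)\quad\text{whenever }H_j\cap H_l\not\subset H_i\qquad(j=l\text{ allowed}).\tag{2}$$
In that situation $H_i+(H_j\cap H_l)\supset D\mathbb Z^d$. For $i\ne j$, fix $v_{ij}\in H_j$ with $\ell_i(v_{ij})=D$.

**Lemma 2.** *Let $a$ be Boolean of type $(q,\mathcal H)$, and put $p_i=\pi_{qH_i}a$. Then*
$$a=\sum_ip_i-c,\qquad 0\le p_i\le1,$$
*where $c$ is $qD$-periodic. If $qD\mid N$ and $x\in\mathbb Z^d$, then*
$$a(x+Ny)=\sum_iu_i(\ell_i(y))-c(x),\qquad u_i(t)=p_i(x+Nt\eta_i).$$
*Each $u_i$ is congruent modulo $1$ to a real polynomial of degree less than $r$.*

We call the $u_i$ the *profiles* of $a$ on $x+N\mathbb Z^d$.

*Proof.* A bounded function killed by all $\Delta_{qh}$, $h\in H_i$, is killed by $I-\pi_{qH_i}$. Using this for $i=1,\dots,r$ in turn gives
$$(I-\pi_{qH_r})\cdots(I-\pi_{qH_1})a=0.$$
In the expansion, every term with at least two projections is $qD$-periodic. This proves both formulas.

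Now apply $\Delta_{qD\eta_i}\prod_{j\ne i}\Delta_{qv_{ij}}$ to the first formula. It kills $c$ and all $p_j$ with $j\neq i$, so $\Delta_{qD\eta_i}^rp_i$ is integer-valued. Hence $\Delta_1^ru_i$ is integer-valued, and Newton interpolation gives the polynomial. ∎

**Lemma 3.** *Consider a sum $\sum_{i\in I}w_i\circ\ell_i$ with $w_i:\mathbb Z\to\mathbb R$ bounded.*

*(a) If the sum is constant, then each $w_i$ is $D$-periodic.*

*(b) If the sum is integer-valued and $|I|=3$, then each $\Delta_D^2w_i$ is integer-valued.*

*Proof.* Apply $\prod_{j\in I\setminus\{i\}}\Delta_{v_{ij}}$. For (a), also apply $\Delta_{D\eta_i}$ and use (1). ∎

## 3. At most three equidistributed profiles

For $\varepsilon\ge0$, call $u:\mathbb Z\to[0,1]$ *$\varepsilon$-uniform* if every 1-Lipschitz $\phi:[0,1]\to\mathbb R$ satisfies
$$\limsup_{K\to\infty}\ \sup_{t\in\mathbb Z}\Big|\frac1K\sum_{j=0}^{K-1}\phi(u(t+Dj))-\int_0^1\phi\Big|\le\varepsilon .$$

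**Lemma 4.** *Let $u:\mathbb Z\to[0,1]$ be congruent modulo $1$ to a polynomial $\Theta$ of degree less than $r$. If $\Theta$ has an irrational nonconstant coefficient, then $u$ is $0$-uniform. In general, for $\varepsilon>0$, either $u$ is $\varepsilon$-uniform or it is $M_0D^r$-periodic modulo $1$, where $M_0$ depends only on $r$ and $\varepsilon$.*

*Proof.* The first assertion is Weyl's theorem, which holds uniformly in the starting point.

Otherwise, for $0\le t<D$, let $L_t$ be the least common denominator of the nonconstant coefficients of $j\mapsto\Theta(t+Dj)$. Hua's estimate [V, Theorem 7.1] gives, for integers $h\ge1$,
$$\Big|\frac1{L_t}\sum_{j=1}^{L_t}e^{2\pi ih\Theta(t+Dj)}\Big|\le C_r(L_t/h)^{-1/r}.$$
By the Erdős–Turán inequality [KN], the periodic sequence $\Theta(t+Dj)\bmod1$ has discrepancy at most $\varepsilon/2$ once $L_t>L_*(r,\varepsilon)$.

If this holds for all $t$, Koksma's inequality [KN] shows that $u$ is $\varepsilon$-uniform. (The choice between the values $0$ and $1$ at integer phases affects a proportion at most $\varepsilon/2$ of the terms.) If some $L_t\le L_*$, the nonconstant coefficients of $\Theta$ lie in $(L_*!\,D^r)^{-1}\mathbb Z$. Take $M_0=L_*!$. ∎

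Write $\mathbb E=\pi_{\mathbb Z^d}$, a translation-invariant mean. Suppose $u$ is $\varepsilon$-uniform, $\phi$ is 1-Lipschitz, and $\psi$ is bounded and invariant under a vector $v$ with $\ell_i(v)=D$. Averaging first along $v$ gives
$$\Big|\mathbb E\Big[\Big(\phi(u\circ\ell_i)-\int_0^1\phi\Big)\psi\Big]\Big|\le\varepsilon\|\psi\|_\infty.\tag{3}$$

**Lemma 5.** *Let $b=\sum_iU_i-\gamma$, where $U_i=u_i\circ\ell_i$, the functions $b$ and $u_i$ are $[0,1]$-valued, and $\gamma\in\mathbb R$. Suppose $u_i$ is $\varepsilon$-uniform for $i\in W$, and put $Y=b-\frac12-\sum_{i\in W}(U_i-\frac12)$.*

*(a) We have*
$$\mathbb E[b(1-b)]+\mathbb E[Y^2]=\frac{3-|W|}{12}+O_r(\varepsilon).$$

*(b) Suppose also that $b$ is Boolean, that $\varepsilon$ is small in terms of $r$, and that $u_j$ is $M$-periodic modulo $1$ for all $j\notin W$. If some $u_i$ is not $MD$-periodic modulo $1$, then $|W|=3$, and the three hyperplanes indexed by $W$ have equal pairwise intersections.*

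*Proof.* (a) The function $Y$ is $\sum_{j\notin W}U_j$ plus a constant of size $O_r(1)$. By (3), up to errors $O_r(\varepsilon)$, the functions $U_i-\frac12$ with $i\in W$ have mean square $\frac1{12}$ and are orthogonal to each other and to $Y$. Now expand $\mathbb E[(b-\frac12)^2]=\frac14-\mathbb E[b(1-b)]$.

(b) Part (a) gives $|W|\le3$, and clearly $i\in W$. Suppose that $\bigcap_{j\in W\setminus\{i\}}H_j\not\subset H_i$, where an empty intersection is $\mathbb Z^d$. By (2), this intersection contains a vector $v$ with $\ell_i(v)=D$. Applying $\Delta_{Mv}$ to $b$ modulo $1$ shows that $u_i$ is $MD$-periodic modulo $1$, a contradiction.

Hence $W=\{i,j,l\}$ has three elements and $H_j\cap H_l\subset H_i$. The pairwise intersections are saturated of rank $d-2$, so they coincide. ∎

## 4. Proof of Theorem A

We need a lemma on words, proved by the minimal-image argument familiar from automata theory. A sequence is *uniformly recurrent* if every word occurring in it occurs with bounded gaps.

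**Lemma 6.** *Let $\xi,w$ be two-sided sequences over finite alphabets, with $\xi$ uniformly recurrent, and let $L\ge2$. There is $K$ with the following property. If $\xi'$ is periodic and all its words of length $K$ occur in $\xi$, then there is a periodic $w'$ such that all words of length $L$ in $(\xi',w')$ occur in $(\xi,w)$.*

*Proof.* Form a finite directed graph whose vertices and edges are the words of $(\xi,w)$ of lengths $L-1$ and $L$, respectively. An edge goes from its prefix to its suffix and is labelled by its last $\xi$-letter.

For a word $u$, let $E(u)$ be the set of endpoints of paths labelled $u$. Then $E(u'u)\subset E(u)$, and $E(u)\neq\varnothing$ if $u$ occurs in $\xi$. Choose a nonempty word $u$ of $\xi$ with $|E(u)|$ minimal. If $uv$ occurs in $\xi$ and ends with $u$, then $E(uv)=E(u)$. For such $v$, every vertex of $E(u)$ is therefore the endpoint of a path labelled $v$ that starts in $E(u)$.

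Choose $K$ so that every word of length $K$ in $\xi$ contains two occurrences of $u$. Starting at an occurrence of $u$, the sequence $\xi'$ then reads $uv_1v_2\cdots$, where each $v_j$ is nonempty and each $uv_j$ occurs in $\xi$ and ends with $u$. Building paths backwards shows that every $uv_1\cdots v_j$ labels a path.

Thus arbitrarily high powers of a period word of $\xi'$ label paths. By pigeonhole, some positive power labels a closed path. Repeating this path gives $(\xi',w')$. ∎

Now let $a=(a_s)_{s\le m}$ be a Boolean solution. If $f$ is an $m\times m$ minor of $P$, multiplication by the adjugate shows that each $f(T)a_s$ is periodic. When $P$ is nondegenerate, Lemma 1 applies to the column of these minors. So under either hypothesis of Theorem A, all the $a_s$ have a common type $(q,\mathcal H)$. We may assume that $g$ is $q$-periodic.

**Step 1: choose a typical solution.** The Boolean solutions whose components have this type form a nonempty compact $q\mathbb Z^d$-invariant set. Choose an invariant Borel probability measure on it, and put $p_{i,s}=\pi_{qH_i}a_s$.

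By the pointwise ergodic theorem, $p_{i,s}(x)$ is almost surely the conditional expectation of $a_s(x)$ given the $qH_i$-invariant events. Almost surely, the following hold for all $i,s,x$.

* **(G1)** If $p_{i,s}(x)\in\{0,1\}$, then $a_s(x)=p_{i,s}(x)$.
* **(G2)** If $p_{i,s}(x)\in\mathbb Q$ and $h\in q\mathbb Z^d$, then $p_{i,s}(x+jh)\in\mathbb Q$ for some $j\ge1$.

For (G1), integrate $a_s(x)$ over the invariant events $\{p_{i,s}(x)=0\}$ and $\{p_{i,s}(x)=1\}$. Property (G2) is Poincaré recurrence. Replace $a$ by a solution with both properties.

**Step 2: a normal form.** A polynomial with rational nonconstant coefficients is periodic modulo $1$. Having an irrational nonconstant coefficient persists on subprogressions. By Lemma 2, we can therefore choose a multiple $N$ of $qD$ such that, on each coset of $N\mathbb Z^d$, every profile of every $a_s$ is either constant modulo $1$ or has an irrational nonconstant coefficient.

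Fix $b(y)=a_s(x+Ny)$, and let $W$ index the profiles of the second kind. If some profile $u_i$ is integer-valued, then (G1) gives $b=u_i\circ\ell_i$. Otherwise all profiles outside $W$ are constant, since they take values in $[0,1]$.

In that case, if $W$ is empty then $b$ is constant. If $W$ is nonempty, apply Lemma 5 with $\varepsilon=0$ and $M=1$. It gives $|W|=3$ and $\mathbb E[Y^2]=0$. Since $Y$ is constant,
$$b=\sum_{i\in W}u_i\circ\ell_i-1 .$$
By Lemma 3(b), these three profiles are affine modulo $1$ on progressions of step $D$. Their slopes are irrational, so on each such progression they take a rational value at most once. By (G2), they never do.

Now regroup the unknowns: regard the functions $y\mapsto a_s(x+NDy)$, for $x\in\{0,\dots,ND-1\}^d$, as the components of a new unknown $b$. Regroup the equations in the same way. We obtain an equivalent system with integer coefficients and constant right-hand side, again written $P(T)b=g$. Periodic Boolean solutions of the two systems correspond. Each component of $b$ has one of two forms:

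* **(I)** a Boolean function of a single $\ell_i(y)$;
* **(II)** $b_s(y)=\sum_{i\in W_s}\{\alpha_{i,s}\ell_i(y)+\beta_{i,s}\}-1$, where $|W_s|=3$.

In (II), braces denote fractional parts and the parameters lie in $[0,1)$. Each $\alpha_{i,s}$ is irrational, and so is $\alpha_{i,s}t+\beta_{i,s}$ for every $t\in\mathbb Z$.

**Step 3: approximate replacements suffice.** Let $J_i$ be the set of components $s$ of form (II) with $i\in W_s$, and write $\alpha_i,\beta_i\in\mathbb R^{J_i}$ for the parameter vectors. Collecting terms gives
$$b=\sum_iv_i\circ\ell_i-\gamma,$$
where $\gamma$ is the constant vector indicating the components of form (II). The coordinates of $v_i(t)$ consist of the vector $\{\alpha_it+\beta_i\}$, a Boolean vector $w_i(t)$ containing the form (I) components assigned to $i$, and zeros.

We have $P(T)(v_i\circ\ell_i)=(P_iv_i)\circ\ell_i$, where $P_i$ is a finite-range convolution operator on sequences. By Lemma 3(a), $P_iv_i$ is $D$-periodic. Regroup once more by the factor $D$. This preserves forms (I) and (II) and makes every $P_iv_i$ constant.

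Hence there are integers $L,B\geq2$ with the following property. If every block of $L$ consecutive values of a sequence $v_i'$ is within $1/B$, in each coordinate, of some block of $v_i$, then
$$\|P_iv_i'-P_iv_i\|_\infty<1/r .$$
It suffices to find periodic sequences $v_i'$ with this block property such that $b'=\sum_iv'_i\circ\ell_i-\gamma$ is Boolean. For then $P(T)b'-g$ is integer-valued with supremum norm less than $1$, so it is zero.

**Step 4: make the slopes rational.** Let $G_i$ be the closure of $\mathbb Z\alpha_i+\mathbb Z^{J_i}$ in $\mathbb R^{J_i}$. By duality, it is defined by finitely many conditions $\langle\lambda,\theta\rangle\in\mathbb Z$ with $\lambda\in\mathbb Z^{J_i}$. Put
$$\xi_i(t)=\lfloor B\{\alpha_it+\beta_i\}\rfloor,$$
coordinatewise. This codes an orbit of a minimal rotation that avoids all discontinuities of the coding, so $\xi_i$ is uniformly recurrent. (If $J_i$ is empty, $\xi_i$ is constant.) Choose $K$ that works in Lemma 6 for every pair $(\xi_i,w_i)$.

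Consider the following conditions on new parameters $\alpha_i',\beta_i'\in[0,1]^{J_i}$.

* **(a)** For each component $s$ of form (II), the linear form $\sum_{i\in W_s}\alpha'_{i,s}\ell_i$ has integer coefficients, and $\sum_{i\in W_s}\beta'_{i,s}\in\mathbb Z$.
* **(b)** For each $i$, we have $\alpha_i'\in G_i$.
* **(c)** For each $i$ and each $\theta\in(\beta_i'+G_i)\cap[0,1]^{J_i}$: if no coordinate of any $\theta+j\alpha_i'$, $0\le j<K$, lies in $B^{-1}\mathbb Z$, then the word $(\lfloor B\{\theta+j\alpha_i'\}\rfloor)_{0\le j<K}$ occurs in $\xi_i$.

The original parameters satisfy these conditions. Condition (a) holds because $b$ is integer-valued, and (b) is trivial. In (c), the word is locally constant at $\theta$, and $\beta_i+\mathbb Z\alpha_i+\mathbb Z^{J_i}$ is dense in $\beta_i+G_i$.

All variables are bounded. So each condition involving integrality or integer parts is a finite Boolean combination of linear inequalities with rational coefficients. Fourier–Motzkin elimination removes the quantifier over $\theta$. Thus the parameters satisfying (a)–(c) form a nonempty finite union of sets defined by rational linear equations and strict inequalities. Such a union contains a rational point $(\alpha',\beta')$.

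Choose $y_0\in\mathbb Z^d$ with all $\ell_i(y_0)\ne0$, and put
$$\beta_i''=\beta_i'+\ell_i(y_0)\alpha_i,$$
using the *original* irrational slopes. For every $t\in\mathbb Z$, the vector $\alpha_i't+\beta_i''$ lies in $\beta_i'+G_i$ by (b), and all its coordinates are irrational. By (c), all words of length $K$ in the periodic sequence
$$\xi_i'(t)=\lfloor B\{\alpha_i't+\beta_i''\}\rfloor$$
occur in $\xi_i$. Lemma 6 supplies a periodic Boolean sequence $w_i'$.

Build $v_i'$ from $\{\alpha_i't+\beta_i''\}$ and $w_i'$ just as $v_i$ was built. It is periodic and has the block property of Step 3. The form (I) components of $b'$ are Boolean.

In a form (II) component, the three fractional parts lie in $(0,1)$. Their sum is an integer, by (a) for both the new and the original parameters. The sum is therefore $1$ or $2$, so this component is Boolean too. By Step 3, $b'$ is a periodic Boolean solution. ∎

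## 5. Proof of Theorem B

Take $S$, $\mathcal H$ and $q$ from Lemma 1, applied to the polynomials $F_j(z)$ with $N=1$. Choose $D$ satisfying (2) and divisible by every nonzero $\ell_i(e)$ with $e\in S$. These data depend only on the tiles.

Let $A$ be *any* joint co-tile, and write $a=\mathbf 1_A=\sum_ip_i-c$ as in Lemma 2.

Let $F$ be one of the tiles. By Lemma 1, $F(T^{1+qs})a$ is constant for every $s\ge0$. Its mean is $n\,\mathbb Ea=1$, so it equals $1$. Fix $f_0\in F$. Apply $T^{-(1+qs)f_0}$, then any $\pi_L$, and average over $s$. This gives
$$\sum_{e\in F-f_0}\pi_{qe}T^e\pi_La=1.\tag{4}$$

Let $V$ be the intersection of two distinct hyperplanes of $\mathcal H$, and put $a_V=\pi_{qV}a$. By (2), $\pi_{qV}p_l$ is $qD$-periodic unless $H_l\supset V$. Hence
$$a_V=\sum_{l:\,H_l\supset V}p_l-c_V,\qquad 0\le a_V\le1,\tag{5}$$
where $c_V$ is $qD$-periodic.

Since the family is separating, we can choose $F$ and $f_0$ with $(F-f_0)\cap V=\{0\}$. Then (4) becomes
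$$1-a_V=\sum_{e\in (F-f_0)\setminus\{0\}}\psi_e,\qquad \psi_e=\pi_{qe}T^ea_V,\qquad 0\le\psi_e\le1.\tag{6}$$
Each $\psi_e$ is invariant under $qV+\mathbb Zqe$. As $e\notin V$, at most one $H_l$ contains both $V$ and $e$. By (5) and the choice of $D$:

**(P)** If such an $H_l$ exists, then $\psi_e-T^ep_l$ is $qD$-periodic. Otherwise $\psi_e$ is $qD$-periodic.

**Step 1: the $p_i$ have a bounded period modulo 1.** Let $\varepsilon>0$ be small in terms of $r$ and $n$, and let $M=M_0D^r$ be as in Lemma 4. We claim that every profile on every coset $x+qD\mathbb Z^d$ is $MD$-periodic modulo $1$.

Suppose not. By Lemmas 4 and 5(b), after renumbering, the profiles $u_1,u_2,u_3$ on this coset are $\varepsilon$-uniform, and $H_1,H_2,H_3$ have a common pairwise intersection $V$. For this $V$, put
$$b_V(y)=a_V(x+qDy),\qquad \Psi_e(y)=\psi_e(x+qDy),\qquad b_0=U_1+U_2+U_3-1,$$
where $U_i=u_i\circ\ell_i$. Implied constants in this step depend only on $r$ and $n$.

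By (5), Lemma 5(a) applies to $b_V$ with $W=\{1,2,3\}$. It gives
$$\mathbb E[b_V(1-b_V)]=O(\varepsilon),\qquad \mathbb E[(b_V-b_0)^2]=O(\varepsilon).$$
Also $\mathbb Eb_0=\frac12+O(\varepsilon)$. By (6) and Cauchy–Schwarz,
$$\sum_e\mathbb E\Psi_e=\tfrac12+O(\sqrt\varepsilon),\qquad \sum_e\mathbb E[b_0\Psi_e]=O(\sqrt\varepsilon).\tag{7}$$

Fix $e$. Since $e\notin V$, at least two of $\ell_1(e),\ell_2(e),\ell_3(e)$ are nonzero, say the last two. They divide $D$, and $\Psi_e$ is $e$-invariant. So (3) gives
$$\mathbb E[b_0\Psi_e]=\mathbb E[U_1\Psi_e]+O(\varepsilon).$$
For $\tau\in[0,1]$, the bounds $0\le\Psi_e\le1$ give $U_1\Psi_e\ge\tau\Psi_e-\max(\tau-U_1,0)$. By (3) again,
$$\mathbb E[b_0\Psi_e]\ge\tau\,\mathbb E\Psi_e-\tau^2/2-O(\varepsilon).$$
Take $\tau=1/(2n)$ and sum over $e$. The first estimate in (7) yields
$$\sum_e\mathbb E[b_0\Psi_e]\ge\frac1{8n}-O(\sqrt\varepsilon).$$
For small $\varepsilon$, this contradicts the second estimate in (7).

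The claim follows. Thus every $p_i$ is $Q_1$-periodic modulo $1$, where $Q_1=qMD^2$. Put
$$Q=Q_1D=qM_0D^{r+3}.$$

**Step 2: on each coset of $Q\mathbb Z^d$, at most one $p_i$ is nonconstant.** Fix $i\ne j$, put $V=H_i\cap H_j$, and let $C$ be a coset of $Q_1\mathbb Z^d$. By Step 1, (5) and (P), the functions $a_V$ and $\psi_e$ are constant modulo $1$ on $C$.

We claim that $a_V|_C$ is $Q_1H_l$-invariant for some $H_l\supset V$. This is clear if $a_V|_C$ is constant. Otherwise it takes exactly the values $0$ and $1$. At a point where it equals $1$, all $\psi_e$ vanish by (6). Hence every $\psi_e$ is Boolean on $C$.

Suppose $\psi_e$ and $\psi_{e'}$ are both nonconstant on $C$. By (P), there are $H_l,H_{l'}\supset V$ with $e\in H_l$ and $e'\in H_{l'}$. Assume that $l\ne l'$. Then $H_l\cap H_{l'}=V$, and $\ell_l(e')$ and $\ell_{l'}(e)$ are nonzero divisors of $D$. Consequently
$$D\mathbb Z^d\subset V+\mathbb Ze+\mathbb Ze'.$$
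Choose $x,x'\in C$ with $\psi_e(x)=\psi_{e'}(x')=1$. Since $x'-x\in qD\mathbb Z^d$, the sets $x+qV+\mathbb Zqe$ and $x'+\mathbb Zqe'$ meet. At a common point, $\psi_e+\psi_{e'}=2$, contradicting (6).

So all the $\psi_e$ that are nonconstant on $C$ belong to the same $H_l$. The claim now follows from (P) and (6).

By the claim, (5) and Lemma 3(a), each profile $u_h$ on $C$ with $H_h\supset V$ and $h\ne l$ is $D$-periodic. So at least one of $p_i,p_j$ is constant on each coset of $Q\mathbb Z^d$ inside $C$. As $i$, $j$ and $C$ were arbitrary, this completes Step 2. Since $a=\sum_i p_i-c$, it also proves part 1 of the theorem.

**Step 3: periodic approximation.** Let $F$ be any of the tiles, let $f_0\in F$, and consider the slice $F'=F\cap(f_0+H_i)$. Use (4) with $L=qH_i$. The terms with $e\in H_i$ equal $T^ep_i$, and the others are $qD$-periodic. Hence $F'(T)p_i$ is $qD$-periodic.

Let $Q\mid N$. Define
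$$\nu_i(x)=\Big\lfloor\frac{\ell_i(x)}N+\frac12\Big\rfloor,\qquad p_i'(x)=p_i\big(x-N\nu_i(x)\eta_i\big),\qquad a'=\sum_ip_i'-c .$$
Since $p_i$ is $NH_i$-invariant, $p'_i$ is $N$-periodic. So is $a'$.

Given $x$, Step 2 provides an index $i$ such that all $p_j$ with $j\ne i$ are constant on $x+Q\mathbb Z^d$. Then $a'(x)=a(x-N\nu_i(x)\eta_i)$. Thus $a'$ is Boolean.

For a slice $F'$ parallel to $H_i$, the integer $\nu=\nu_i(x-f)$ is the same for all $f\in F'$. Therefore
$$F'(T)p_i'(x)=F'(T)p_i(x-N\nu\eta_i)=F'(T)p_i(x).$$
Summing over slices and then over $i$ gives $F(T)a'=F(T)a=1$. Finally, $a'(x)=a(x)$ whenever all $|\ell_i(x)|<N/2$. This proves part 2.

**Step 4: the size of $Q$.** Implied constants now depend on $d,k,n$. Put $\rho=(kn^2)^{d-1}$. This bounds $|S|$, $r$, and the number of groups $\Lambda$ in Lemma 1.

The index $[\bar\Lambda:\Lambda]$ and the coefficients of the corresponding $\ell_i$ are bounded by the maximal minors of a basis of $\Lambda$ taken from $S$. They are therefore $O(R^{d-1})$, and $q=O(R^{d\rho})$.

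By Cramer's rule, each of the at most $\rho^3$ groups $\ell_i(H_j\cap H_l)$ in (2) contains a nonzero $2\times2$ or $3\times3$ minor of the forms involved. Such a minor is $O(R^{3d})$. Each of the at most $\rho^2$ numbers $\ell_i(e)$ is $O(R^d)$. Taking a product, we may choose $D=O(R^{4d\rho^3})$.

Since $M_0=O(1)$ and $r+3\le4\rho$, we obtain $Q=O(R^{17d\rho^4})$. ∎

## 6. Proof of Theorem C

### Three values

Let $\Sigma=\mathbb Z/2\times(\mathbb Z/25)^\times$. Define a surjective homomorphism $\sigma:\mathbb Q^\times\to\Sigma$ by
$$\sigma(5^ju)=(j\bmod2,\ u\bmod25),\qquad u\text{ a 5-adic unit}.$$
Put
$$\mathcal R=\{(\sigma(X_1),\sigma(X_2),\sigma(X_3)):X_i\in\mathbb Q^\times,\ X_1+X_2+X_3=0\}.$$
This relation is symmetric and invariant under diagonal multiplication by $\Sigma$. Call three sequences $w_1,w_2,w_3:\mathbb Z\to\Sigma$ *admissible* if

* $(w_1(x_1),w_2(x_2),w_3(x_3))\in\mathcal R$ whenever $x_1+x_2+x_3=0$, and
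* $w_i(x)=\sigma(x)$ whenever $5\nmid x$.

An example is $w_i(x)=\sigma(x+\theta_i)$ with $(\theta_1,\theta_2,\theta_3)=(25/3,25/3,-50/3)$. We show that no admissible triple is periodic. Below, a *unit* is an integer prime to $5$.

**(i)** *For every unit $x$, we have $w_i(5x)=(1,\delta_i(x))$ with $\delta_i(x)\equiv x\pmod5$.*

By symmetry take $i=3$. Apply the relation at $(y,-y-5x,5x)$ with $y\in\{1,2\}$, and let $X_1,X_2,X_3$ witness it. If $X_1$ and $X_2$ have the same 5-adic valuation, then $X_3=-X_1-X_2$ gives (i). Otherwise the second coordinate of $w_3(5x)$ is $\pm y$ modulo $5$. That cannot hold for both $y=1$ and $y=2$.

**(ii)** *Write $\delta_i(x)=x+5\epsilon_i(x)$ with $\epsilon_i(x)\in\mathbb Z/5$. There are integers $\lambda,\mu_1,\mu_2,\mu_3$ with $\sum\mu_i=0$ such that $\epsilon_i(x)=\lambda x+\mu_i$ for all units $x$.*

Let $x_1,x_2,x_3$ be units with sum zero, and take witnesses $X_i$ for the relation at $(5x_1,5x_2,5x_3)$. Their minimal valuation is attained at least twice. If it were attained exactly twice, (i) would make two of the $x_i$ sum to zero modulo $5$, which is impossible. So all three valuations agree. Hence $\sum\delta_i(x_i)\equiv0\pmod{25}$, that is, $\sum\epsilon_i(x_i)=0$.

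It follows that, for $i\ne j$,
$$\epsilon_i(x+h)-\epsilon_i(x)=\epsilon_j(y+h)-\epsilon_j(y)$$
whenever $x$, $x+h$, $y$, $y+h$ and $x+y+h$ are units. To compare the left sides for two choices $(i,x)$ and $(i',x')$, take $j\notin\{i,i'\}$ and choose $y$ outside the at most four forbidden classes modulo $5$. Thus the left side depends only on $h$.

It is additive in $h$, because $x$, $x+h$ and $x+h+h'$ can always be made units simultaneously. So $\epsilon_i(x)=\lambda x+\mu_i$ with $\sum\mu_i\equiv0\pmod5$. Choose integer lifts with sum zero.

**(iii)** *Descent.* By (ii), $\delta_i(x-5\mu_i)\equiv(1+5\lambda)x\pmod{25}$ for units $x$. Therefore
$$w_i'(x)=\sigma(5+25\lambda)^{-1}\,w_i(5x-25\mu_i)$$
is again admissible. Suppose the $w_i$ have a common period $N$. By (i), $w_1(5+N)=w_1(5)$ has first coordinate $1$, so $5\mid N$. Then the $w_i'$ have common period $N/5$. Iterating gives a contradiction.

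It remains to encode admissibility by linear equations. On $\mathbb Z^2$, let $\ell_1=y_1$, $\ell_2=y_2$ and $\ell_3=-y_1-y_2$, and let $h_i$ generate $\ker\ell_i$. For $\kappa\in\Sigma$, let $g_{i,\kappa}$ be the indicator of the periodic set
$$\{y:5\nmid\ell_i(y),\ \sigma(\ell_i(y))=\kappa\}.$$
In $\{0,1,2\}$-valued unknowns $u,s,t$, consider the system
$$\Delta_{h_i}u_{i,\kappa}=0,\qquad\sum_\kappa u_{i,\kappa}=1,\qquad u_{i,\kappa}-s_{i,\kappa}=g_{i,\kappa},$$
$$u_{1,\kappa_1}+u_{2,\kappa_2}+u_{3,\kappa_3}-t_{\kappa_1,\kappa_2,\kappa_3}=0\qquad\text{for }(\kappa_1,\kappa_2,\kappa_3)\notin\mathcal R .$$
The first two families say that $u_{i,\kappa}$ is the indicator of $\{w_i\circ\ell_i=\kappa\}$ for some sequences $w_i$. The last two are solvable with $s\ge0$ and $t\le2$ exactly when these sequences are admissible. So the system has solutions, but no periodic solution.

Its symbol is injective at every $z$ with $z^{h_i}\ne1$ for all $i$. Indeed, a kernel vector has $u=0$ by the first family, and then $s=t=0$. Hence the system is nondegenerate. This proves part 1.

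### Fewer tiles

Let $F=\{f_0,\dots,f_{n-1}\}\subset\mathbb Z^3\times\{0\}\subset\mathbb Z^d$. For $4\le j\le d$, put $F_j=\{0,e_j,\dots,(n-1)e_j\}$. The $d-2$ sets $F,F_4,\dots,F_d$ are independent.

If $A$ is a co-tile of $F$ in $\mathbb Z^3$, put
$$\tilde A=\{(x,y)\in\mathbb Z^3\times\mathbb Z^{d-3}: x\in A+f_{(y_4+\dots+y_d)\bmod n}\}.$$
Each layer of $\tilde A$ is a translate of $A$, so $\tilde A$ is a co-tile of $F$. Any $n$ consecutive layers in direction $e_j$ partition $\mathbb Z^3$, so $\tilde A$ is also a co-tile of $F_j$. It is periodic if $A$ is.

Conversely, the layer $y=0$ of a (periodic) joint co-tile is a (periodic) co-tile of $F$. ∎

## References

[B] S. Bhattacharya, *Periodicity and decidability of tilings of $\mathbb Z^2$*, Amer. J. Math. 142 (2020), 255–266.

[DL] E. D. Demaine and S. Langerman, *Tiling 3D space by (translates of) a single polycube is undecidable*, arXiv:2610.12392.

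[GT1] R. Greenfeld and T. Tao, *The structure of translational tilings in $\mathbb Z^d$*, Discrete Analysis 2021:16.

[GT2] R. Greenfeld and T. Tao, *A counterexample to the periodic tiling conjecture*, Ann. of Math. 200 (2024), 301–363.

[GT3] R. Greenfeld and T. Tao, *Some variants of the periodic tiling conjecture*, arXiv:2505.06757.

[KN] L. Kuipers and H. Niederreiter, *Uniform Distribution of Sequences*, Wiley, 1974.

[KS] J. Kari and M. Szabados, *An algebraic geometric approach to Nivat's conjecture*, Inform. and Comput. 271 (2020).

[MSS] T. Meyerovitch, S. Sanadhya and Y. Solomon, *Periodicity of joint co-tiles in $\mathbb Z^d$*, Discrete Analysis 2024:13.

[O] OpenAI, *A translational tile with no fully periodic tiling in dimension three*, preprint, September 2026, github.com/openai/math.

[TZ1] H. Tan and Y. Zhang, *Periodic joint co-tiles of independent tiles*, arXiv:2610.00099.

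[TZ2] H. Tan and Y. Zhang, *Periodic tilings of cardinality twice a prime or nine in arbitrary dimension*, arXiv:2609.26576.

[V] R. C. Vaughan, *The Hardy–Littlewood Method*, 2nd ed., Cambridge University Press, 1997.
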